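\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\mm}{\mathfrak{m}}

\title{Direct Paths in the Temporal Hypercube:\\ the Sharp Rate and Range of the Mixed Poisson Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of the $n$-dimensional hypercube i.i.d.\ continuous weights, and let $X_n$ count the shortest paths between two fixed antipodal vertices along which the weights increase. Eide, G\"osgens and Pra\l{}at showed that $X_n$ converges in distribution to a Poisson variable $X$ whose parameter is a product of two independent exponentials. We determine how accurate this limit is. We find the correction of order $1/n$ explicitly, which shows that the total variation distance is asymptotic to a positive constant times $1/n$ and that all moments converge. We also find the exact range in which $\P(X_n=x)\sim\P(X=x)$ holds uniformly: it ends at $\sqrt x=(2+\sqrt2)(\log n+2\log\log n)+\bigO(1)$. Beyond this point the tail is governed by $4$-cycles near the endpoints, and we compute its exponent for all $x=\bigO(\log^2n)$.
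\end{abstract}

\section{Introduction}

A temporal graph is a graph whose edges carry weights, thought of as times. A path is \emph{accessible} if its weights increase, so that it can be traversed in chronological order. With i.i.d.\ weights, accessible paths have been studied in the complete graph~\cite{LL} and in the Erd\H{o}s--R\'enyi graph, where the thresholds for reachability~\cite{CRRZ} and the lengths of extremal paths~\cite{BKL} are known.

This paper concerns the hypercube on the subsets of $[n]=\{1,\dots,n\}$, with i.i.d.\ uniform edge weights in $[0,1]$. Let $X_n$ be the number of accessible paths of length $n$ from $\emptyset$ to $[n]$, so that $\E[X_n]=1$. Answering a question of Lugosi, Eide, G\"osgens and Pra\l{}at~\cite{EGP} proved that $X_n$ converges in distribution to $X\sim\Poi(ZZ')$, where $Z,Z'$ are independent $\Exp(1)$ variables. Their theorem treats $\P(X_n=x)$ for fixed $x$ and gives no rate. They prove $\E[X_n^k]\to\E[X^k]$ for $k\le2$ and leave the higher moments open.

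The product $ZZ'$ had appeared in two related models. For the vertex-weighted hypercube, whose phase transition is due to Hegarty and Martinsson~\cite{HM}, Berestycki, Brunet and Shi~\cite{BBS} obtained it as a scaling limit of the number of accessible paths. For oriented first-passage percolation on the hypercube~\cite{FP}, Kistler, Schertzer and Schmidt~\cite{KSS} showed that it directs the limiting extremal process. These are also weak limit theorems.

For a Poisson limit theorem, two classical questions are the first correction term~\cite{Bar} and the range in which the relative error tends to zero~\cite{CFS}. We answer both for $X_n$, and we settle the convergence of moments.

We take from~\cite{BBS,EGP,KSS} the idea of conditioning on the two ends of the cube and comparing them with branching processes. As in~\cite{EGP,KSS}, the middle is treated by the Chen--Stein method~\cite{AGG}, which we use in the form of a differential equation for generating functions. Our tail bounds use the method of disjoint families of Erd\H{o}s and Tetali~\cite{ET}, Janson~\cite{Jan} and Spencer~\cite{Spe}.

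\subsection{Notation}

A vertex $v\subseteq[n]$ has \emph{level} $|v|$. The edge from $v$ to $v\cup\{i\}$ has \emph{direction} $i$ and level $|v|+1$; it \emph{leaves} $v$ and \emph{enters} $v\cup\{i\}$. The weight of an edge $e$ is $W(e)$. All paths are \emph{direct}, meaning that every step goes up one level. A \emph{full} path goes from $\emptyset$ to $[n]$, and $I_\pi$ is the indicator that $\pi$ is accessible. A uniformly random path between given vertices at distance $L$ has a prescribed $j$-th edge with probability at most $(j-1)!(L-j)!/L!$, and
\begin{equation}\label{eq:hit}
\sum_{j=1}^{L}\frac{(j-1)!(L-j)!}{L!}=\bigO(L^{-1}),\qquad \sum_{j=2}^{L-1}\frac{(j-1)!(L-j)!}{L!}=\bigO(L^{-2}).
\end{equation}
Throughout,
\[
K=\lceil\log^2n\rceil,\qquad m=n-2K,\qquad \Lambda=ZZ'.
\]
Edges at levels $K+1,\dots,n-K$ are \emph{middle} edges. The symbol $\tO$ hides a power of $\log n$. A quantity is \emph{negligible} if it is $\bigO(n^{-C})$ for every $C$. We write $(x)_k$ for the falling factorial.

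\subsection{Main results}

For real $x\ge0$ put
\[
p(x)=\int_0^\infty\frac{z^xe^{-z}}{(1+z)^{x+1}}\,dz .
\]
Integrating out $Z'$ shows that $p(x)=\P(X=x)$ for integer $x$. Laplace's method, applied around $z=\sqrt x$, gives
\begin{equation}\label{eq:p}
p(x)\sim\sqrt{\pi e}\,x^{-1/4}e^{-2\sqrt x},\qquad \P(\Lambda\ge x)=e^{-2\sqrt x+\bigO(\log x)}\qquad(x\to\infty).
\end{equation}
With $\gamma$ denoting Euler's constant and $p(-1)=0$, define
\begin{align*}
\psi(z)&=(z-1)\left(\gamma+\log z-\frac{(\gamma+\log z)^2}{2}+\frac{\pi^2}{12}\right)-1,\\
q(x)&=\int_0^\infty\frac{\psi(z)z^xe^{-z}}{(1+z)^{x+1}}\,dz+3\big((x+1)p(x+1)-2xp(x)+(x-1)p(x-1)\big).
\end{align*}

\begin{theorem}\label{thm:main}
For every fixed $k\ge0$,
\begin{equation}\label{eq:main}
\sum_{x\ge0}(1+x)^k\left|\P(X_n=x)-p(x)-\frac{q(x)}n\right|=\tO(n^{-2}).
\end{equation}
In particular,
\[
d_{\mathrm{TV}}(X_n,X)=\frac{c_*}{n}+\tO(n^{-2}),\qquad c_*=\frac12\sum_{x\ge0}|q(x)|\in(0,\infty).
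\]
Moreover, all moments converge: for every integer $k\ge1$,
\begin{equation}\label{eq:moments}
\frac{\E[(X_n)_k]}{(k!)^2}=1+\frac1n\left(3-\frac3k+(k-1)\sum_{i=1}^k\frac1i-k\sum_{1\le i<j\le k}\frac1{ij}\right)+\tO(n^{-2}).
\end{equation}
\end{theorem}

For example, $\E[X_n^2]=5+8/n+\tO(n^{-2})$. The next theorem reaches probabilities far below the error term in~\eqref{eq:main}.

\begin{theorem}\label{thm:tail}
Fix $A>0$. The following hold uniformly over integers $x\ge1$ with $a:=\sqrt x/\log n\le A$.
\begin{enumerate}
\item[(i)] If $A<2+2\sqrt2$, then
\[
\P(X_n=x)=(1+o(1))\left(p(x)+\frac{96\,p(x/2)}{n^2x^2}\right).
\]
\item[(ii)] For any $A$, both $\P(X_n=x)$ and $\P(X_n\ge x)$ equal $n^{-\mathcal I(a)+o(1)}$, where
\[
\mathcal I(a)=\min_{j\in\{0,1,2,\dots\}}\big(2j+2^{1-j/2}a\big).
\]
\end{enumerate}
\end{theorem}

The index $j$ counts $4$-cycles, or \emph{squares}, near the endpoints of the cube. Each square costs a factor $n^{-2}$ and doubles the number of paths through it.

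By~\eqref{eq:p}, the ratio of the second term in (i) to the first is asymptotic to $96\cdot2^{1/4}e^{(2-\sqrt2)\sqrt x}/(nx)^2$. This expression is eventually increasing in $x$, so we obtain the exact range of the limit law.

\begin{corollary}\label{cor:range}
For integers $x_n$, write $\sqrt{x_n}=(2+\sqrt2)(\log n+2\log\log n+t_n)$. Then
\[
\max_{0\le x\le x_n}\left|\frac{\P(X_n=x)}{\P(X=x)}-1\right|\to0\quad\text{if and only if}\quad t_n\to-\infty .
\]
If $t_n\to t\in\mathbb R$, then $\P(X_n=x_n)/\P(X=x_n)\to1+96\cdot2^{1/4}(2+\sqrt2)^{-4}e^{2t}$.
\end{corollary}

\subsection{Proof overview}

Let $\E_K$ denote expectation conditional on the weights in the first and last $K$ levels, and let $\lambda=\E_K[X_n]$. The next two lemmas hold uniformly over complex $|z|\le1$, with $w=z-1$.

In Section~\ref{sec:trees} we represent each end of the cube by a Yule tree with random labels in $[n]$, from which paths are deleted when two labels collide. A given collision has probability $1/n$, and we compute the total effect of collisions to first order.

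\begin{lemma}\label{lem:trees}
There is a coupling with $\E|\lambda-\Lambda|=\tO(n^{-1})$. Moreover,
\[
\E[e^{w\lambda}]=\E\left[e^{w\Lambda}\left(1+\frac{\psi(Z)}n\right)\right]+\tO(n^{-2}).
\]
\end{lemma}

In the middle, the only dependence visible at order $1/n$ comes from two paths that differ in a single square. Section~\ref{sec:middle} uses the pair estimates of Section~\ref{sec:pairs} to prove the following.

\begin{lemma}\label{lem:middle}
We have $\E[z^{X_n}]=\E\left[e^{w\lambda}(1+3w^2\lambda/n)\right]+\tO(n^{-2})$.
\end{lemma}

Section~\ref{sec:tail} proves Theorem~\ref{thm:tail} for $a\ge1/4$, without using Theorem~\ref{thm:main}. There we explore the two ends in order of time and keep track of the cycles that appear. To control very large values of $X_n$ we need one more bound, proved in Appendix~\ref{app:moments}.

\begin{lemma}\label{lem:crude}
For every fixed $k$, we have $\E[X_n^k]\le n^{\bigO(1)}$.
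\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\operatorname{Re}w\le-|w|^2/2$, the functions $y\mapsto w^2ye^{wy}$ are uniformly Lipschitz on $[0,\infty)$. Lemmas~\ref{lem:trees} and~\ref{lem:middle} therefore give
\[
\E[z^{X_n}]=\E[e^{w\Lambda}]+\frac1n\E\left[e^{w\Lambda}\big(\psi(Z)+3w^2\Lambda\big)\right]+\tO(n^{-2}).
\]
The two expectations on the right are the generating functions of $p$ and $q$. Fourier inversion on $|z|=1$ yields $\P(X_n=x)=p(x)+q(x)/n+\tO(n^{-2})$ uniformly in $x$. This handles the terms of~\eqref{eq:main} with $x\le x_0:=\lfloor A^2\log^2n\rfloor$, for any constant $A$.

The inequality $x/(1+z)+(1+z)/4\ge\sqrt x$ shows that $p(x)+|q(x)|=\bigO(e^{-\sqrt x})$. By Cauchy--Schwarz and Theorem~\ref{thm:tail}(ii),
\[
\E[(1+X_n)^k;X_n>x_0]\le\E[(1+X_n)^{2k}]^{1/2}\,n^{-\mathcal I(A)/2+o(1)}.
\]
As $\mathcal I(A)\to\infty$, Lemma~\ref{lem:crude} shows that the terms with $x>x_0$ contribute $\bigO(n^{-2})$ when $A$ is large. This proves~\eqref{eq:main}.

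The $k$-th factorial moment of $q$ is $k!\,\E[Z^k\psi(Z)]+3k(k-1)((k-1)!)^2$, so~\eqref{eq:moments} follows from~\eqref{eq:psi} below. For $k=2$ this moment equals $8$, and hence $c_*>0$.
\end{proof}

For $a<1/4$ we have $p(x)\ge n^{-1/2-o(1)}$ and $\mathcal I(a)=2a$. In that range Theorem~\ref{thm:tail} follows from Theorem~\ref{thm:main}.

\section{Pairs of paths}\label{sec:pairs}

Suppose that two full paths use different edges at exactly $d$ levels. As in~\cite{EGP}, we call the maximal runs of such levels \emph{gaps}. Their lengths $a_1,\dots,a_g$ are at least $2$. An ordering of the $n+d$ edges that makes both paths accessible is specified by an interleaving within each gap. This gives the formula of~\cite[Lemma~2.1]{EGP}:
\begin{equation}\label{eq:pair}
\E[I_\pi I_{\pi'}]=\frac1{(n+d)!}\prod_{i=1}^g\binom{2a_i}{a_i}\le\frac1{(n+d)!}\binom{2d}d .
\end{equation}
Call two full paths \emph{far} if they have no common vertex at the levels $K,\dots,n-K$. The next lemma is proved in Appendix~\ref{app:pairs}.

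\begin{lemma}\label{lem:pairs}
We have $\E[X_n^2]=\bigO(1)$. Among the pairs of accessible full paths that are not far,
\begin{enumerate}
\item[(i)] the expected number with $d\ge3$ is $\bigO(n^{-2})$;
\item[(ii)] for every $C$ there is $R$ such that the expected number with $d>R$ is $\bigO(n^{-C})$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:G}
For every $C$ there is $R'$ such that the following event $\mathcal G$ has probability $1-\bigO(n^{-C})$: each accessible full path is far from all but at most $R'$ accessible full paths.
\end{corollary}

\begin{proof}
Assume that no pair as in Lemma~\ref{lem:pairs}(ii) exists, and let $\pi$ be accessible. A \emph{detour} is an accessible full path that differs from $\pi$ in a single gap, of length at most $R$. Each gap of an accessible path that is not far from $\pi$ gives a detour, and these detours determine the path. So it suffices to bound the number of detours.

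Detours whose gaps are separated by edges of $\pi$ can be taken simultaneously. Taking $R+1$ of them would give an accessible path with $R<d\le R(R+1)$, which is excluded. Thus a maximal separated family has at most $R$ members. Each member fails to be separated from only a bounded number of possible detours, and the claim follows.
\end{proof}

\section{Tree segments}\label{sec:trees}

In this section we prove Lemma~\ref{lem:trees}. Let $\alpha$ range over the accessible paths of length $K$ starting at $\emptyset$, and $\beta$ over those ending at $[n]$. Let $W(\alpha)$ be the last weight of $\alpha$, and let $W'(\beta)$ be one minus the first weight of $\beta$. Then
\begin{equation}\label{eq:lambda}
\lambda=\sum_{\alpha,\beta}\mathbf 1_{[\alpha,\beta\text{ have no common direction}]}\,\big(1-W(\alpha)-W'(\beta)\big)_+^m .
\end{equation}
Read downwards with weights $1-W$, the top of the cube is an independent copy of the bottom. Primes will refer to the top.

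\subsection{Tree coupling}

The \emph{word tree} has as vertices the words with distinct letters from $[n]$, each joined to its one-letter extensions. Define $\lambda^T$ by~\eqref{eq:lambda}, with $\alpha$ and $\beta$ ranging over the accessible words of length $K$ in two independent word trees with i.i.d.\ uniform edge weights. Corresponding terms have equal means, so $\E[\lambda^T]=\E[\lambda]=1$.

\begin{lemma}\label{lem:word}
There is a coupling with $\E|\lambda-\lambda^T|=\tO(n^{-2})$.
\end{lemma}

\begin{proof}
We assign the tree weights level by level, up to level $K$. Call an accessible word \emph{leading} if its last weight is the smallest among the accessible words with the same set of letters. The edges leaving a leading word receive the weights of the corresponding cube edges, and all other edges receive fresh weights. No cube edge is used twice, so the tree weights are i.i.d.

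A term of $\lambda^T$ in which all prefixes of $\alpha$ and $\beta$ are leading also occurs in $\lambda$. Since the means agree, $\E|\lambda-\lambda^T|$ is at most twice the expected sum of the other terms of $\lambda^T$.

Condition on the weights along $\alpha$ and $\beta$. A word that beats the prefix of $\alpha$ of length $i$ branches from $\alpha$ after $j\le i-2$ letters. There are at most $(i-j)!$ candidates, each succeeding with probability at most $W(\alpha)^{i-j}/(i-j)!$. So some prefix fails to be leading with probability at most $K^2W(\alpha)^2$. After weighting by the corresponding term of $\lambda^T$, the variable $W(\alpha)$ is distributed as the $K$-th smallest of $n$ uniform variables. Its second moment is then $\bigO(K^2/n^2)$. The same applies to $\beta$.
\end{proof}

We now construct a Yule tree. The root is born at time $0$. Each individual $u$, born at time $t_u$, carries an independent unit-rate Poisson process on all of $(0,\infty)$. The points after $t_u$ are its children. Write $|u|$ for the generation of $u$. For an individual $f$ other than the root, let $\kappa_f$ be the number of points preceding $f$ in its parent's process.

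Let $Z_u$ be the limit of $e^{-t}$ times the number of descendants of $u$ at time $t$, and let $Z$ be its value at the root. It is classical that $Z\sim\Exp(1)$~\cite[Chapter~III]{AN}. By the branching property, the variables $e^{t_u}Z_u$ in one generation are i.i.d.\ $\Exp(1)$, independently of the processes of earlier generations. The Mecke formula for Poisson processes gives the \emph{many-to-one formula}: under the probability measure $\E\sum_{|u|=i}e^{-t_u}(\cdot)$, the birth times along the ancestral line of $u$ are the first $i$ points of a unit-rate Poisson process, and given these times $\kappa_f\sim\Poi(t_f)$ for each $f$ on the line. In particular $\sum_{|u|=i}Z_u=Z$ almost surely, since the left side is at most $Z$ and has mean $1$.

Give every point of every process an independent uniform label in $[n]$. In any one process, let $t(1),\dots,t(n)$ be the first times at which the $n$ labels occur. The values $1-e^{-t(i)/n}$ are i.i.d.\ uniform, and we use them as the weights of the word tree. Accessible words then correspond to individuals whose ancestral line has distinct labels, each being the first occurrence of that label in its process.

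Take two independent labelled Yule trees, with individuals $u$ and $v$ in their respective generations $K$. Let $Q(u,v)$ consist of the following pairs of points:
\begin{itemize}
\item any two of the $2K$ points on the two ancestral lines;
\item any one of these $2K$ points together with an earlier point of the same process.
\end{itemize}
Call $(u,v)$ \emph{valid} if no pair in $Q(u,v)$ has equal labels. Then
\begin{equation}\label{eq:yule}
\lambda^T=\sum_{(u,v)\text{ valid}}\big(e^{-t_u/n}+e^{-t'_v/n}-1\big)_+^m .
\end{equation}

\subsection{Tree functionals}

Put $g(y)=e^{wy}$, so that $g,g',g''$ are bounded by $4$ on $[0,\infty)$. Let $D_K=\sum_{|u|=K}(t_u-K)Z_u$. With $e$ and $f$ ranging over generations $1,\dots,K$, define
\begin{align*}
T_K(\theta)&=\E\Big[-\theta Ke^{-\theta Z}\sum_{|u|=K}t_uZ_u+\sum_f(|f|-1+\kappa_f)\big(e^{-\theta(Z-Z_f)}-e^{-\theta Z}\big)\Big],\\
U_K(g)&=\E\Big[-g'(\Lambda)D_KD_K'+\sum_{e,f}\big(g(\Lambda-Z_eZ'_f)-g(\Lambda)+Z_eZ'_f\,g'(\Lambda)\big)\Big].
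\end{align*}
The first functional describes the correction within one tree, and the second describes the interaction of the two trees. We evaluate both in Appendix~\ref{app:correction}, where the first turns out to vanish in the limit.

\begin{lemma}\label{lem:functionals}
Uniformly over $\operatorname{Re}\theta\ge0$ and $|1+w|\le1$,
\[
T_K(\theta)=\bigO\big((1+|\theta|)^2K2^{-K}\big),\qquad U_K(g)=\E[\psi(Z)g(\Lambda)]+\bigO(2^{-K/2}).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
With $s=t_u$ and $t=t'_v$, the summand in~\eqref{eq:yule} equals
\[
e^{-s-t}e^{2K(s+t)/n}\big(1-(e^{s/n}-1)(e^{t/n}-1)\big)_+^m .
\]
For $s,t\le2K$ this is $e^{-s-t}(1+\rho/n+\tO(n^{-2}))$, where
\begin{equation}\label{eq:rho}
\rho=2K(s+t)-st=Ks+Kt+K^2-(s-K)(t-K).
\end{equation}
Under the many-to-one formula, $s$ and $t$ are independent $\mathrm{Gamma}(K)$ variables, so larger values contribute negligibly. Hence replacing every summand by $e^{-s-t}(1+\rho/n)$ changes $\lambda^T$ by $\tO(n^{-2})$ in $L^1$.

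Next replace $e^{-t_u}$ by $Z_u$, and then $e^{-t'_v}$ by $Z'_v$. Each step multiplies groups of terms by independent variables of mean and variance $1$. We have $|1+\rho/n|\le(1+s)(1+t)$ and $\E\sum_{|u|=K}(1+t_u)^2e^{-2t_u}=\bigO(K^22^{-K})$. Taking conditional variances shows that the $L^1$ error is negligible.

Let $\mm$ be the measure giving mass $Z_uZ'_v$ to $(u,v)$. It has total mass $\Lambda$ and does not depend on the labels. Let $\Theta$ be the mass of the invalid pairs, and let $\Xi=\int\rho\,d\mm$. By many-to-one and then Cauchy--Schwarz,
\begin{equation}\label{eq:poly}
\E\int(|Q|+|\rho|)^4\,d\mm=\tO(1),\qquad \E\Big(\int(|Q|+|\rho|)\,d\mm\Big)^2=\tO(1).
\end{equation}
Given the unlabelled trees, $(u,v)$ is invalid with probability at most $|Q(u,v)|/n$. Together with Lemma~\ref{lem:word}, this shows that
\[
\E\left|\lambda-(\Lambda-\Theta+\Xi/n)\right|=\tO(n^{-2}).
\]
The first assertion of the lemma follows. Extend $g$ to $\mathbb R$ with uniformly bounded first and second derivatives. Taylor's formula and~\eqref{eq:poly} give
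\begin{equation}\label{eq:taylor}
\E[g(\lambda)]=\E[g(\Lambda-\Theta)]+\tfrac1n\E[g'(\Lambda)\Xi]+\tO(n^{-2}).
\end{equation}

Put $h(y)=g(\Lambda-y)-g(\Lambda)$. For any sets $A_1,A_2,\dots$, adding one set at a time shows that
\[
\Big|h\big(\mm(\textstyle\bigcup_iA_i)\big)-\displaystyle\sum_ih(\mm(A_i))\Big|\le4\sum_{i<j}\big(\mm(A_i)\mm(A_j)+\mm(A_i\cap A_j)\big).
\]
We apply this to the sets $A_{ef}=\{(u,v):\{e,f\}\in Q(u,v)\}$, over the pairs of points $\{e,f\}$ with equal labels. One pair has equal labels with probability $1/n$, and two distinct pairs both do with probability $1/n^2$. So~\eqref{eq:poly} yields
\begin{equation}\label{eq:collide}
\E[g(\Lambda-\Theta)]=\E[g(\Lambda)]+\frac1n\E\sum_{\{e,f\}}h(\mm(A_{ef}))+\tO(n^{-2}).
\end{equation}
An individual $f$ of the bottom tree is paired with its $|f|-1$ non-root ancestors and with $\kappa_f$ earlier points. Each such pair has $\mm(A_{ef})=Z_fZ'$, and the top tree is symmetric. For $e$ in the bottom tree and $f$ in the top tree, $\mm(A_{ef})=Z_eZ'_f$, and these masses sum to $K^2\Lambda$. Combining~\eqref{eq:rho}, \eqref{eq:taylor} and~\eqref{eq:collide},
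\[
\E[g(\lambda)]=\E[g(\Lambda)]+\frac{2\E[T_K(-wZ')]+U_K(g)}n+\tO(n^{-2}).
\]
Lemma~\ref{lem:functionals} completes the proof.
\end{proof}

\section{Middle part}\label{sec:middle}

Two full paths \emph{overlap} if they share a middle edge. They are \emph{twins} if they differ at exactly two levels, both in the middle. A pair of distinct accessible full paths is \emph{exceptional} if they overlap but are not twins. By~\eqref{eq:pair}, the expected number of ordered accessible pairs that differ at two given consecutive levels only is $6/((n+1)(n+2))$. With Lemma~\ref{lem:pairs}(i), this shows that the number $\mathcal E$ of exceptional pairs satisfies $\E[\mathcal E]=\bigO(K/n^2)$.

\begin{proof}[Proof of Lemma~\ref{lem:middle}]
Let $\nu$ be the sum of $\E_K[I_\pi I_{\pi'}]$ over ordered pairs of twins. A term $\delta^m$ of~\eqref{eq:lambda} contributes $6(m-1)\delta^{m+2}/((m+1)(m+2))$ to $\nu$, so $\nu\le6\lambda/m$. Also $\E[\nu]=6(m-1)/((n+1)(n+2))$. Therefore
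\begin{equation}\label{eq:nu}
\E|\nu-6\lambda/n|=\bigO(K/n^2),\qquad \E[\nu^2]=\bigO(n^{-2}),
\end{equation}
where we used $\E[\lambda^2]\le\E[X_n^2]=\bigO(1)$.

Let $X^\pi$ count the accessible full paths that do not overlap $\pi$, and let $X^{\pi\pi'}$ count those that overlap neither $\pi$ nor $\pi'$. We claim that
\begin{equation}\label{eq:local}
X_nz^{X_n-1}=\sum_\pi I_\pi\Big(z^{X^\pi}+w\sum_{\pi'\text{ twin of }\pi}I_{\pi'}z^{X^{\pi\pi'}}\Big)+\bigO(\mathcal E).
\end{equation}
Consider the overlap graph on the accessible full paths. The bracket equals $z^{X_n-1}$ if the component of $\pi$ is a single path or a pair of twins. Otherwise the error is $\bigO(1+t)$, where $t$ is the number of accessible twins of $\pi$. If $t\ge2$, any two of these twins form an exceptional pair, and we charge the error to these pairs. If $t\le1$, then either $\pi$ lies in an exceptional pair, or its twin does and has no other accessible twin. We charge that pair. Two paths have at most two common twins, so each exceptional pair is charged $\bigO(1)$ in total. This proves~\eqref{eq:local}.

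Let $\varphi(z)=\E_K[z^{X_n}]$ and $p_\pi=\E_K[I_\pi]$. Conditionally, $I_\pi$ is independent of $X^\pi$, and $I_\pi I_{\pi'}$ is independent of $X^{\pi\pi'}$. We take conditional expectations in~\eqref{eq:local}, factorize, and then replace $X^\pi$ and $X^{\pi\pi'}$ by $X_n$. By~\eqref{eq:hit}, $\E_K[X_n-X^{\pi\pi'}]=\bigO(\lambda/n)$, and
\[
\sum_\pi p_\pi\E_K[X_n-X^\pi]\le\bigO(\lambda^2/n^2)+b,
\]
where $b$ is the sum of $p_\pi p_{\pi'}$ over pairs with a common vertex at level $K$ or $n-K$.

Fix the first and last $K$ edges of both paths. Then $p_\pi p_{\pi'}$ is fixed, and by~\eqref{eq:hit} at least half of the completions do not overlap. For those, $p_\pi p_{\pi'}=\E_K[I_\pi I_{\pi'}]$. Hence $\E[b]=\bigO(n^{-2})$ by Lemma~\ref{lem:pairs}(i). We conclude that, on the unit disc,
\[
\varphi'(z)=(\lambda+\nu w)\varphi(z)+\bigO(\zeta),\qquad \zeta=\E_K[\mathcal E]+b+\lambda^2/n^2,\qquad\E[\zeta]=\bigO(K/n^2).
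\]
Since $\varphi(1)=1$, integration gives
\[
\varphi(1+w)=e^{\lambda w}+\nu w^2\int_0^1re^{\lambda(1-r)w}\varphi(1+rw)\,dr+\bigO(\zeta).
\]
Thus $\varphi(1+w)=e^{\lambda w}+\bigO(\min\{1,\nu+\zeta\})$ on the disc. Substituting this back yields $\varphi(1+w)=e^{\lambda w}(1+\nu w^2/2)+\bigO(\nu^2+\zeta)$. The lemma now follows from~\eqref{eq:nu}.
\end{proof}

\section{The upper tail}\label{sec:tail}

In this section $1/4\le a\le A$. Set $C=2A+1$, so that errors $\bigO(n^{-C})$ do not affect Theorem~\ref{thm:tail}. Let $\varepsilon\in(0,1/200]$ be a small constant, and put
\[
N=\lfloor n^\varepsilon\rfloor,\qquad x_-=x-\log^{7/4}n .
\]

\subsection{Exploring the ends}

Consider the edges that end some accessible path from $\emptyset$, and list the $N$ lightest as $e_1,\dots,e_N$. Write their weights as $s_1/n<\dots<s_N/n$, and put $s_0=0$ and $s=s_N$. Let $S$ be the set of their endpoints. The \emph{multiplicity} $M(u)$ of $u\in S$ is the number of accessible paths from $\emptyset$ to $u$ that consist of listed edges, with $M(\emptyset)=1$.

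The \emph{shape} is the sequence $(e_1,\dots,e_N)$ up to permutations of $[n]$. Its \emph{cost} $c$ is $N$ minus the number of directions used. Let $v_i\le i$ be the number of vertices reached before step $i$, including $\emptyset$. Define a measure $\Q$ by giving each shape mass $n^{-c}/\prod_iv_i$ and letting the increments $s_i-s_{i-1}$ be independent $\Exp(v_i)$ variables given the shape.

\begin{lemma}\label{lem:explore}
\begin{enumerate}
\item[(i)] The shapes of cost $c$ have total mass at most $(N^2/n)^c$, with equality for $c=0$.
\item[(ii)] The event $s>2N$ is negligible under $\P$ and $\Q$. Outside it, the law of the shape and the times has density $1+o(1)$ with respect to $\Q$, uniformly.
\item[(iii)] Every multiplicity is at most $2^{\lfloor c/2\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are at most $N^c$ choices for the steps that repeat a direction, and at most $N$ directions for each. The $v_i$ choices for the lower end of $e_i$ cancel the factor $1/v_i$.

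(ii) Under $\P$, the event $s>2N$ forces fewer than $N$ edges at $\emptyset$ to have weight below $2N/n$. Under $\Q$, given the shape, $s$ is dominated by a $\mathrm{Gamma}(N)$ variable. Chernoff's bound applies in both cases.

Let $s(u)/n$ be the time at which $u\in S$ is first reached. A prescribed exploration occurs exactly when the listed edges have the prescribed weights and no unlisted edge leaving any $u\in S$ has weight in $(s(u)/n,s/n)$. For $s\le2N$, its density is therefore
\[
n^{-N}\prod_{u\in S}\Big(1-\frac{s-s(u)}n\Big)^{n-\bigO(N)}=\big(1+\bigO(N^3/n)\big)\,n^{-N}\prod_{i=1}^Ne^{-v_i(s_i-s_{i-1})}.
\]
Each shape has $(n)_{N-c}=(1+o(1))n^{N-c}$ realizations.

(iii) Let $b_i\ge1$ be the number of listed edges at level $i\le|u|$ in the subcube below $u$. These edges use $|u|$ directions, so $\sum_i(b_i-1)\le c$. A path from $\emptyset$ to $u$ is determined by its edges at odd levels, and also by its edges at even levels. For one of the two parities, the sum of the $b_i-1$ is at most $\lfloor c/2\rfloor$. Now use $b_i\le2^{b_i-1}$.
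\end{proof}

Explore the top in the same way. The two explorations are independent, and we also write $\Q$ for the product measure. Let $\P_*$ and $\E_*$ denote conditioning on both explorations. Define
\[
Y=\sum_{u\in S,\,v\in S'}M(u)M'(v)Y_{uv},\qquad \mu=\E_*[Y],
\]
where the $Y_{uv}$ are conditionally independent $\Poi(e^{-s-s'})$ variables.

If $T$ is a sum of independent exponentials of rates $1,\dots,N$, then $e^{-T}$ is distributed as the minimum of $N$ uniform variables. Hence $Ne^{-T}$ is dominated by $\Exp(1)$, and
\begin{equation}\label{eq:exp}
(N+1)e^{-T}\text{ has density }(1+o(1))e^{-z}\text{ on }[0,K]\text{ and negligible mass beyond }K.
\end{equation}
Since $v_i\le i$, the time $s$ dominates $T$ under $\Q$, whatever the shape. Let $\mathcal C$ be a family of pairs of shapes in which all products $M(u)M'(v)$ are at most a constant $r$. Given shapes from $\mathcal C$, the mean $\mu$ is dominated by $r(1+1/N)^2\Lambda$. So~\eqref{eq:p} gives
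\begin{equation}\label{eq:rough}
\Q(\mathcal C,\ \mu\ge x_-)\le\Q(\mathcal C)\,n^{-2a/\sqrt r+o(1)}.
\end{equation}
Call the explorations \emph{standard} if both costs are at most $2C$, if $s,s'\le2N$, and if $\mu\le\log^3n$. By Lemma~\ref{lem:explore} and the same domination, this fails with measure $\bigO(n^{-C})$ under both $\P$ and $\Q$. For standard explorations the multiplicities are bounded and $|S|,|S'|\ge N-2C$. In particular $e^{-s-s'}=\tO(N^{-2})$.

\subsection{Joining the ends}

\begin{lemma}\label{lem:join}
The following hold uniformly over standard explorations.
\begin{enumerate}
\item[(i)] If the two explorations have no common direction, then $\P_*(X_n=x)=\P_*(Y=x)+\bigO(N^{-1/2})$.
\item[(ii)] If $\mu<x_-$, then $\P_*(X_n\ge x,\ \mathcal G)+\P_*(Y\ge x)=\bigO(n^{-C})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{window} is the interval $(s/n,1-s'/n)$. A \emph{bridge} $\sigma$ is a path from some $u\in S$ to some $v\in S'$, and we put $M_\sigma=M(u)M'(v)$. A path is \emph{open} if its weights increase and lie in the window. Let $J_\sigma$ be the indicator that $\sigma$ is open, and $p_\sigma=\E_*[J_\sigma]$. Cutting each accessible full path at the two ends of the window gives $X_n=\sum_\sigma M_\sigma J_\sigma$.

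Under $\P_*$ the unlisted weights are independent, with constant densities on the window. The density is $1+\bigO(N/n)$ for edges leaving $S$ or entering $S'$, and $1$ otherwise. Hence, for given endpoints at distance $\ell$ and a subinterval of the window of length $\delta$,
\begin{equation}\label{eq:first}
\E_*[\text{number of increasing paths with weights in the subinterval}]\le(1+\bigO(N^2/n))\,\delta^\ell .
\end{equation}
If $u\subset v$, only a fraction $\bigO(N/n)$ of the bridges from $u$ to $v$ contain a listed edge or another vertex of $S\cup S'$. So the $p_\sigma$ of the bridges from $u$ to $v$ sum to $(1+\bigO(N^2/n))e^{-s-s'}$.

\smallskip\noindent\emph{Step 1: open bridges rarely meet.} Two bridges \emph{meet} if they share an edge. An \emph{ear} of an open bridge $\sigma$ is a nonempty open path, edge-disjoint from $\sigma$, with the following properties. It starts in $S$, or directly after an edge $e$ of $\sigma$ that is lighter than its first edge. It ends in $S'$, or directly before an edge $f$ of $\sigma$ that is heavier than its last edge. At least one of $e,f$ is present.

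A \emph{knot} is an open bridge together with an ear, or an open bridge with an interior vertex in $S\cup S'$. If $\sigma$ meets another open bridge $\sigma'$, then $\sigma\cup\sigma'$ contains a knot based on $\sigma$. We claim that
\begin{equation}\label{eq:knots}
\E_*[\text{number of knots}]=\bigO(N^{-1/2}).
\end{equation}
Knots without an ear contribute $\bigO(\mu N/n)$. Now condition on a bridge $\sigma$ of length $L$ being open. Its weights are then uniform order statistics in the window. Fix the attachments of an ear of length $\ell$. Let $j$ be the number of edges of $\sigma$ after $e$ and before $f$, where an absent edge imposes no condition. The interval available to the ear is a $\mathrm{Beta}(j+1,L-j)$ fraction of the window. By~\eqref{eq:first}, the expected number of such ears is at most
\[
2e^{-(s+s')\ell/n}\prod_{i=1}^\ell\frac{j+i}{L+i}\le2e^{-(s+s')\ell/n}\Big(\frac{j+\ell}{L+\ell}\Big)^{\ell}.
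\]
If both $e$ and $f$ are present, then $j=\ell\ge2$ and there are at most $L-j$ positions. Otherwise there are $\bigO(N)$ choices for the end in $S\cup S'$, after which $j$ determines the attachments and $|j-\ell|\le N$.

For $\ell\le0.9n$, the fraction $(j+\ell)/(L+\ell)$ is at most $\min\{0.95,(j+\ell)/L\}$. The two kinds of ears then contribute $\bigO(1/n)$ and $\bigO(N^2/n)$ respectively. For $\ell>0.9n$, the bound is at most $2e^{-0.9(s+s')}e^{-(L-j)/3}$, and the total is $\tO(N\cdot N^{-1.8})$. Multiplying by $\sum_\sigma p_\sigma=\tO(1)$ proves~\eqref{eq:knots}.

\smallskip\noindent\emph{Step 2: proof of (i).} For $|z|=1$ and $t\in[0,1]$, let
\[
F(t)=\E_*\prod_\sigma\big(1+t(z^{M_\sigma}-1)J_\sigma\big),\qquad \Psi=\sum_\sigma p_\sigma(z^{M_\sigma}-1).
\]
All factors have modulus at most $1$. In the term of $F'(t)$ indexed by $\sigma$, delete the factors of the bridges that meet $\sigma$, factorize by independence, and then restore all missing factors. By~\eqref{eq:knots} the deletions cost $\bigO(N^{-1/2})$ in total, and by~\eqref{eq:hit} the restorations cost $\bigO(\mu^2/n)$. So $F'=\Psi F+\bigO(N^{-1/2})$. As $\operatorname{Re}\Psi\le0$, we get $\E_*[z^{X_n}]=F(1)=e^\Psi+\bigO(N^{-1/2})$.

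Under the hypothesis of (i), $u\subset v$ for all $u\in S$ and $v\in S'$. Hence $e^\Psi=\E_*[z^Y]+\bigO(\mu N^2/n)$, and Fourier inversion gives (i).

\smallskip\noindent\emph{Step 3: proof of (ii).} Let $r$ be a large constant. Suppose that $\mathcal G$ holds and that an open bridge $\sigma$ meets more than $(r+1)R'$ others. Distinct open bridges extend to distinct accessible full paths. So we can greedily choose open bridges $\sigma_1,\dots,\sigma_r$ meeting $\sigma$ such that $\sigma,\sigma_1,\dots,\sigma_r$ have pairwise far extensions.

Let $\eta_i$ be the maximal subpath of $\sigma_i$ that contains its edge at level $\lfloor n/2\rfloor$ and has no edge in $H_i=\sigma\cup\eta_1\cup\dots\cup\eta_{i-1}$. Each end of $\eta_i$ lies in $S\cup S'$, or is one of the $\bigO(K)$ vertices of $H_i$ in the first or last $K$ levels. At least one end is of the second kind, because $\sigma_i$ meets $\sigma$. Given $H_i$, there are thus $\bigO(NK)$ choices for the ends. As $\eta_i$ has length at least $n-2N$, each choice contributes $\bigO(e^{-s-s'})=\tO(N^{-2})$ by~\eqref{eq:first}. The paths $\sigma,\eta_1,\dots,\eta_r$ are edge-disjoint, so the expected number of such configurations is $\tO(N^{-r})$.

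By~\eqref{eq:knots} and independence, the probability that there are $r$ edge-disjoint knots is $\bigO(N^{-r/2})$. Consider the graph on the open bridges in which two bridges are adjacent if they meet. On $\mathcal G$, outside an event of probability $\bigO(n^{-C})$, this graph has bounded degree and no induced matching of size $r$. It then has $\bigO(1)$ non-isolated vertices. Thus $X_n\le X^\circ+\bigO(1)$, where $X^\circ$ is the sum of $M_\sigma$ over the isolated open bridges. Expanding over families of pairwise edge-disjoint bridges, with $\theta=(\log n)^{-1/2}$,
\[
\E_*[e^{\theta X^\circ}]\le\exp\Big(\sum_\sigma p_\sigma(e^{\theta M_\sigma}-1)\Big)\le\exp\big(\theta\mu+\bigO(\log n)\big).
\]
The last bound also holds for $\E_*[e^{\theta Y}]$. Since $\theta(x-\mu)\ge\log^{5/4}n$, Markov's inequality gives (ii).
\end{proof}

By symmetry, given the shapes and times, the explorations have a common direction with probability at most $N^2/n$. So for any family $\mathcal C$ of pairs of shapes with costs at most $2C$, Corollary~\ref{cor:G} and Lemmas~\ref{lem:explore} and~\ref{lem:join} give
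\begin{align}
\P(\mathcal C,\ X_n=x)&=(1+o(1))\,\Q(\mathcal C,\ Y=x)+\bigO\big(N^{-1/2}\,\Q(\mathcal C,\ \mu\ge x_-)+n^{-C}\big),\label{eq:transfer}\\
\P(\mathcal C,\ X_n\ge x)&=\bigO\big(\Q(\mathcal C,\ \mu\ge x_-)+n^{-C}\big).\label{eq:upper}
\end{align}

\subsection{The two main contributions}

Let $\mathcal C_0$ be the family in which both costs are $0$. Let $\mathcal C_1$ be the family in which the top has cost $0$, while the bottom has cost $2$ and a vertex of multiplicity $2$.

\begin{lemma}\label{lem:two}
We have $\P(\mathcal C_0,\ X_n=x)\sim p(x)$ and $\P(\mathcal C_1,\ X_n=x)\sim48\,p(x/2)/(nx)^2$.
\end{lemma}

\begin{proof}
On $\mathcal C_0$ we have $v_i=i$ and $Y\sim\Poi((N+1)^2e^{-s-s'})$. The first claim follows from~\eqref{eq:exp}, \eqref{eq:rough} and~\eqref{eq:transfer}.

On $\mathcal C_1$, two listed paths separate and first meet again $\ell\ge2$ levels later. The resulting cycle has $2\ell$ edges and $\ell$ directions. So $\ell=2$, no other edge shares a direction, and this square is the only cycle. Let $k\ge4$ be the step at which it is completed. The shapes with a given $k$ have mass $w_kn^{-2}$, and the count in Lemma~\ref{lem:explore}(i) gives $w_k\le k^3$, since step $k$ repeats a direction. Up to symmetry, the edges of a square at $\emptyset$ can be listed in three orders, so $w_4=3/4!=1/8$.

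After step $k$, one vertex has multiplicity $2$ and $k-1$ vertices have multiplicity $1$. Under $\Q$, each later vertex copies the multiplicity of a uniformly chosen earlier vertex. This is a P\'olya urn, run until it holds $|S|=N$ balls. The final number $G$ of vertices of multiplicity $1$ satisfies
\[
\P(G\le N/2)=\binom{\lfloor N/2\rfloor}{k-1}\Big/\binom{N-1}{k-1}\le0.6^{k-1}.
\]
If $G>N/2$, the average multiplicity is at most $3/2$. The argument for~\eqref{eq:rough} therefore gives
\[
\Q(\mathcal C_1,\ \mu\ge x_-)\le n^{-2+o(1)}\big(n^{-\sqrt2a}+N^4n^{-2a\sqrt{2/3}}\big)=n^{-2-\sqrt2a+o(1)},
\]
using $a\ge1/4$ and $\varepsilon\le1/200$. By~\eqref{eq:transfer}, it remains to evaluate $\Q(\mathcal C_1,\ Y=x)$.

The rates $v_i$ are $1,\dots,N-1$ and one further rate $k$, whatever the urn does. Let $-\log V_k\sim\Exp(k)$ be independent of $Z,Z'$, and let $r_k(y)=\P(\Poi(V_k\Lambda)=y)$. The event $Y=x$ means that, for some $i$, the $Y_{uv}$ count $y=(x+i)/2$ points in total, exactly $i$ of which have multiplicity $1$. By~\eqref{eq:exp}, up to a negligible error,
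\begin{equation}\label{eq:sum}
\Q(\mathcal C_1,\ Y=x)=\frac{1+o(1)}{n^2}\sum_{k=4}^Nw_k\sum_{\substack{0\le i\le x\\ i\equiv x\ (2)}}r_k(y)\,B_k(y,i),
\end{equation}
where $B_k(y,i)=\P(\mathrm{Bin}(y,G/N)=i)$.

The density of $V_kZ$ is $k\int_1^\infty t^{-k}e^{-zt}\,dt$. This is at most $ke^{-z}/z$, with asymptotic equality for fixed $k$ as $z\to\infty$. Laplace's method, as in~\eqref{eq:p}, gives
\[
r_k(y)=\bigO(ky^{-1/2}p(y))\ \text{ uniformly in }k,\qquad r_4(y)\sim4y^{-1/2}p(y).
\]
The probability that exactly $i$ of the first $y$ draws from the urn have multiplicity $1$ is
\[
B_k^*(y,i)=\frac{k-1}{y+k-1}\prod_{j=1}^{k-2}\frac{i+j}{y+j}.
\]
By exchangeability, the same formula holds for $y$ further draws after the urn has $N$ balls. It also holds for a sample without replacement from the $N-k$ added balls. Comparing these two schemes with sampling with replacement gives, respectively, $B_k\le(1+\bigO(y^2/N))B_k^*$ for all $k$ and $B_4\ge(1-\bigO(y^2/N))B_4^*$.

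Put $h=x/2$. By~\eqref{eq:p}, $p(y)/p(h)=\bigO(e^{-i/(3\sqrt h)})$ for $i\le x$, and $p(y)/p(h)\sim e^{-i/(2\sqrt h)}$ for $i=\bigO(\sqrt h)$. By dominated convergence, the terms with $k=4$ in the double sum of~\eqref{eq:sum} add up to
\[
(1+o(1))\,\frac18\cdot\frac{4p(h)}{\sqrt h}\sum_{i\equiv x\ (2)}\frac{3i^2}{h^3}e^{-i/(2\sqrt h)}\sim\frac{12\,p(h)}{h^2}=\frac{48\,p(x/2)}{x^2}.
\]
The terms with $i>x/5$ add up to $\tO(N^5p(0.6x))=o(p(h)/h^2)$. For $i\le x/5$ we have $i\le y/3$, so $(i+j)/(y+j)\le(10+j)/(30+j)$ for large $n$. Hence $\sum_{k\ge5}k^4B_k^*(y,i)=\bigO((i+3)^3/y^4)$, and the remaining terms add up to $\bigO(h^{-5/2}p(h))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail} for $a\ge1/4$]
Consider the pairs of shapes with given costs $c,c'\le2C$ and a given value of $r=\max M(u)M'(v)$. By Lemma~\ref{lem:explore}, \eqref{eq:rough} and~\eqref{eq:upper}, they contribute at most
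\begin{equation}\label{eq:class}
n^{-(1-2\varepsilon)(c+c')-2a/\sqrt r+o(1)}+\bigO(n^{-C})
\end{equation}
to $\P(X_n\ge x)$. Here $r\le2^j$ and $c+c'\ge2j$ for $j=\lfloor c/2\rfloor+\lfloor c'/2\rfloor$. As $\varepsilon$ is arbitrarily small, this proves the upper bounds in (ii).

For (i), Lemma~\ref{lem:two} shows that $\mathcal C_0$, $\mathcal C_1$ and the mirror image of $\mathcal C_1$ give the stated terms. All other families fall into three cases.
\begin{itemize}
\item If $r=1$ and $c+c'\ge1$, then~\eqref{eq:class} is $o(p(x))$.
\item If $r=2$ and $c+c'\ge3$, then it is $o(p(x/2)/(nx)^2)$.
\item If $r\ge3$, then $j\ge2$ and the first term of~\eqref{eq:class} is at most $n^{-(1-2\varepsilon)(4+a)+o(1)}$. Since $4+a>2+\sqrt2a$ for $a<2+2\sqrt2$, this is $o(p(x/2)/(nx)^2)$ when $\varepsilon$ is small in terms of $A$.
\end{itemize}
In each case the term $\bigO(n^{-C})$ is absorbed by $o(p(x))$. This proves (i).

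It remains to show that $\P(X_n=x)\ge n^{-2j-2^{1-j/2}a-o(1)}$ for each $j\le A$, as larger $j$ cannot attain the minimum. The case $j=0$ is in Lemma~\ref{lem:two}. For $j\ge1$, let the top have cost $0$. At the bottom, let the first $4j$ edges form $j$ squares in series, each completed before the next is begun, and let all later edges use new directions. This family has mass $\Theta(n^{-2j})$, and the top of the last square has multiplicity $2^j$.

Fix a small $\eta>0$. The proportions in the P\'olya urn converge to a Dirichlet law. So with probability bounded away from $0$, a fraction at least $1-\eta$ of $S$ has multiplicity $2^j$ and a fraction at least $\eta/2$ has multiplicity $1$. The rates $v_i$ are $1,\dots,N-j$ and $j$ further rates. With probability bounded away from $0$, the $j$ further increments have sum at most $\eta$. On these events, \eqref{eq:exp} shows that $\mu\in[x,x+1]$ with conditional probability at least $n^{-2^{1-j/2}a/(1-\eta)-o(1)}$.

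For such explorations, $Y$ is the sum of a Poisson variable of mean $\Theta(x)$ and an independent integer variable of variance $\bigO(x)$. Chebyshev's inequality and Stirling's formula give $\P_*(Y=x)=\Omega(x^{-1/2})$. The explorations have no common direction with conditional probability $1-o(1)$, and then $\P_*(X_n=x)=\Omega(x^{-1/2})$ by Lemma~\ref{lem:join}(i). Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AGG} R.~Arratia, L.~Goldstein and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17 (1989).
\bibitem{AN} K.~B.~Athreya and P.~E.~Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{Bar} A.~D.~Barbour. Asymptotic expansions in the Poisson limit theorem. \emph{Ann. Probab.} 15 (1987).
\bibitem{BBS} J.~Berestycki, \'E.~Brunet and Z.~Shi. The number of accessible paths in the hypercube. \emph{Bernoulli} 22 (2016).
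\bibitem{BKL} N.~Broutin, N.~Kam\v{c}ev and G.~Lugosi. Increasing paths in random temporal graphs. arXiv:2306.11401.
\bibitem{CRRZ} A.~Casteigts, M.~Raskin, M.~Renken and V.~Zamaraev. Sharp thresholds in random simple temporal graphs. arXiv:2011.03738.
\bibitem{CFS} L.~H.~Y.~Chen, X.~Fang and Q.-M.~Shao. Moderate deviations in Poisson approximation: a first attempt. arXiv:1207.1605.
\bibitem{EGP} A.~Eide, M.~G\"osgens and P.~Pra\l{}at. Direct paths in the temporal hypercube. arXiv:2509.18931.
\bibitem{ET} P.~Erd\H{o}s and P.~Tetali. Representations of integers as the sum of $k$ terms. \emph{Random Structures Algorithms} 1 (1990).
\bibitem{FP} J.~A.~Fill and R.~Pemantle. Percolation, first-passage percolation and covering times for Richardson's model on the $n$-cube. \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{HM} P.~Hegarty and A.~Martinsson. On the existence of accessible paths in various models of fitness landscapes. \emph{Ann. Appl. Probab.} 24 (2014).
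\bibitem{Jan} S.~Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms} 1 (1990).
\bibitem{KSS} N.~Kistler, A.~Schertzer and M.~A.~Schmidt. Oriented first passage percolation in the mean field limit, 2. The extremal process. \emph{Ann. Appl. Probab.} 30 (2020).
\bibitem{LL} M.~Lavrov and P.-S.~Loh. Increasing Hamiltonian paths in random edge orderings. \emph{Random Structures Algorithms} 48 (2016).
\bibitem{Spe} J.~Spencer. Counting extensions. \emph{J. Combin. Theory Ser. A} 55 (1990).
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:pairs}}\label{app:pairs}

Let $E_d$ be the expected number of ordered pairs of accessible full paths that differ at $d\ge2$ levels, and put $s=n-d$. Given the gaps, there are at most $n!\prod_i a_i!$ pairs. By~\eqref{eq:pair}, they contribute at most $\varrho_d\prod_ia_i!/d!$, where
\[
\varrho_d=\prod_{i=1}^d\frac{d+i}{n+i}=\prod_{i=1}^s\frac{d+i}{2d+i}\le\min\left\{(2d/n)^d,\ (2/3)^{\min\{d,s\}}\right\}.
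\]
There is a constant $B\ge1$ with $\sum_{a=2}^{r-2}a!(r-a)!\le B(r-2)!$ for all $r\ge4$. By induction on $g$, the sum of $\prod_ia_i!$ over the compositions of $d$ into $g$ parts of size at least $2$ is at most $B^g(d-2g+2)!$. There are at most $(s+1)^g$ ways to place the gaps. Using $(d)_j\ge(d/e)^j$, we get
\[
E_d\le\varrho_d\sum_{g=1}^{\lfloor d/2\rfloor}\big(B(s+1)\big)^g(e/d)^{2g-2}.
\]
For fixed $d$ this is $\bigO(n^{-\lceil d/2\rceil})$. For $d\le n^{2/3}$, the inequality $d^{d-2g}n^{g-d}\le n^{-d/3}$ gives $E_d\le(B'n^{-1/3})^d$ for a constant $B'$. For $d>n^{2/3}$ the term $g=1$ dominates, and $E_d=\bigO((s+1)(2/3)^{\min\{d,s\}})$. Summing gives $\E[X_n^2]=\bigO(1)$. It also gives (i) and (ii) for the pairs with $s\ge K/4$.

Finally, consider the pairs with $s<K/4$ and a common vertex at a level $h\in[K,n-K]$. There are at most $(n+1)^{1+K/4}$ choices for $h$ and the levels of the shared edges. Let $d_1,d_2\ge3K/4$ be the numbers of other levels below and above the common vertex. There are at most $n!\,d_1!\,d_2!$ such pairs. By~\eqref{eq:pair}, they contribute at most $\binom d{d_1}^{-1}\le(2K/n)^{3K/4}$. The total is negligible. \qed

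\section{Proof of Lemma~\ref{lem:crude}}\label{app:moments}

Let $D=\lceil4\log_2n\rceil$. Two vertices are \emph{close} if they have the same level and are at distance at most $D$.

\begin{lemma}\label{lem:visits}
Fix $\theta>0$. Let $\pi$ be a full path, and let $\sigma$ be a uniformly random path between two given vertices. The number $V$ of levels at which their vertices are close satisfies $\E[e^{\theta V}]\le n^{\bigO(1)}$, uniformly in $\pi$ and the endpoints.
\end{lemma}

\begin{proof}
Let $\ell$ be the length of $\sigma$, and let $\eta>0$ be a small constant. Greedily select close levels at least $2D$ apart. If $r$ levels are selected, then $V\le2Dr$. Between consecutive selected levels at distance $b\ge2D$, at least $b-D\ge b/2$ steps of $\sigma$ use one of the $b$ directions that $\pi$ uses there. All but at most $1/\eta$ of these blocks have $b\le\eta\ell$.

Any $t$ given steps of $\sigma$ have directions in prescribed sets of size at most $\eta\ell$ with probability at most $(\eta\ell)^t/(\ell)_t\le(e\eta)^t$. So each block with $b\le\eta\ell$ contributes a factor at most $2^b(e\eta)^{b/2}\le(4e\eta)^D$. Therefore
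\[
\E[e^{\theta V}]\le1+\sum_{r\ge1}\big((n+1)e^{2\theta D}\big)^r(4e\eta)^{D(r-1-1/\eta)},
\]
which is $n^{\bigO(1)}$ when $\eta$ is small in terms of $\theta$.
\end{proof}

Let $\mathcal H_k$ be the set of graphs that are unions of $k$ accessible full paths, with repetitions allowed. Call a level \emph{crowded} if it contains two distinct close vertices of $H$, and let $J(H)$ count the crowded levels. Every branching in $H$ makes the next level crowded, so $H\in\mathcal H_k$ contains at most $k^{J(H)}$ full paths. Thus $X_n^k\le\sum_{H\in\mathcal H_k}k^{kJ(H)}$, and it suffices to prove
\begin{equation}\label{eq:induct}
\E\sum_{H\in\mathcal H_k}e^{\theta J(H)}\le n^{\bigO(1)}\qquad\text{for all fixed }k\text{ and }\theta>0.
\end{equation}
We use induction on $k$. For $k=1$ the left side equals $1$.

The event $H\in\mathcal H_k$ depends only on the weights on $H$. Condition on them, and fix accessible paths $\pi_1,\dots,\pi_k$ with union $H$. For a further accessible full path $\pi$, call its maximal subpaths with no edge in $H$ its \emph{pieces}. The \emph{frame} of a piece is the pair $(e,f)$ of edges of $\pi$ directly before and after it. At $\emptyset$ and $[n]$ we use dummy edges of weights $0$ and $1$. A frame determines the endpoints of the piece, its length $\ell$, and an interval of length $\delta=W(f)-W(e)$ that must contain its weights. The intervals of different pieces are disjoint.

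Let $V\le\ell$ count the interior vertices of a piece that are close to a vertex of $H$. Then $J(H\cup\pi)\le J(H)+\sum V$, where the sum is over the pieces. So the conditional expectation of $\sum e^{\theta J(H')}$, over the distinct graphs $H'=H\cup\pi$, is at most
\begin{equation}\label{eq:frames}
e^{\theta J(H)}\sum_{\mathcal F}\ \prod_{(e,f)\in\mathcal F}\delta^\ell\,\E[e^{\theta V}].
\end{equation}
Here $\mathcal F$ ranges over sets of frames with disjoint intervals, and $V$ is evaluated on a uniformly random path between the endpoints of the frame.

Call a frame \emph{brief} if it has no dummy edge and $e^\theta\delta\le1/2$. Each $\mathcal F$ contains $\bigO(1)$ other frames, chosen from $\bigO(n^2)$ possibilities. Each of these has factor at most $n^{\bigO(1)}$, by Lemma~\ref{lem:visits} applied to $\pi_1,\dots,\pi_k$ with $k\theta$ in place of $\theta$. A brief frame has factor at most $(e^\theta\delta)^\ell\le2^{-\ell}$. We sum these factors in three cases.
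\begin{itemize}
\item The frames with $\ell\ge\log_2n$ contribute $\bigO(1)$, as there are at most $k^2n$ frames of each length.
\item Suppose that $e$ and $f$ lie on the same $\pi_i$. For given $i$ and $\ell$, the values of $\delta$ sum to at most $\ell+1$. These frames contribute at most $k\sum_\ell e^\theta(\ell+1)2^{1-\ell}=\bigO(1)$.
\item Otherwise $\ell<\log_2n$, and $f\in\pi_i$ but $e\notin\pi_i$ for some $i$. One endpoint of $e$ differs from the vertex of $\pi_i$ at its level. Both are subsets of the lower end of $f$, so their distance is at most $2\ell+2\le D$. Hence $e$ touches a crowded level, and these frames contribute $\bigO(J(H))$.
\end{itemize}
The sum over all sets of brief frames is therefore at most $\exp(\bigO(1+J(H)))$. So~\eqref{eq:frames} is at most $n^{\bigO(1)}e^{\theta'J(H)}$ for a constant $\theta'$. Thus~\eqref{eq:induct} for $(k,\theta')$ implies it for $(k+1,\theta)$. \qed

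\section{The correction term}\label{app:correction}

Here we prove Lemma~\ref{lem:functionals}. For $\theta>0$, let $G(t)=1/(1+\theta e^{-t})$. This is $\E[e^{-\theta Z_u}]$ for an individual $u$ born at time $t$.

By the Mecke formula, the expectation of a sum over the individuals $f$ of generation $i$ is an integral over the birth times $0=t_0<t_1<\dots<t_i$ of the ancestral line. Given these times, $Z_f$ is independent of $(Z-Z_f,\kappa_f)$, and
\begin{equation}\label{eq:mecke}
\E[e^{-\theta(Z-Z_f)}]=\prod_{j<i}G(t_j),\qquad \E[\kappa_fe^{-\theta(Z-Z_f)}]=\Big(t_{i-1}+\int_{t_{i-1}}^{t_i}G\Big)\prod_{j<i}G(t_j).
\end{equation}
We substitute $\xi=\int_0^tG$, that is,
\[
t=\tau(\xi):=\xi+\log\big(1+\theta(1-e^{-\xi})\big),\qquad 1-G(t)=\frac{\theta e^{-\xi}}{1+\theta}.
\]
Below, $\xi_0=0$ and $\xi_1<\xi_2<\cdots$ are the points of a unit-rate Poisson process, and $b_i=\E[\tau(\xi_i)]$. For $u$ born at time $t$ we have $\E[Z_ue^{-\theta Z_u}]=G(t)(1-G(t))/\theta$. So~\eqref{eq:mecke} gives
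\begin{equation}\label{eq:time}
\E\Big[e^{-\theta Z}\sum_{|u|=K}t_uZ_u\Big]=\frac{b_K}{(1+\theta)^2}.
\end{equation}

\subsection{One tree}

By~\eqref{eq:mecke} and~\eqref{eq:time},
\[
\frac{(1+\theta)^2}\theta T_K(\theta)=\sum_{i=1}^K\E\big[\tau'(\xi_i)\big(i-1+\tau(\xi_{i-1})+\xi_i-\xi_{i-1}\big)\big]-Kb_K .
\]
Integration by parts gives $\E[\tau'(\xi_i)]=b_i-b_{i-1}$. A size-biased exponential is a sum of two exponentials, so $\E[\tau'(\xi_i)(\xi_i-\xi_{i-1})]=\E[\tau'(\xi_{i+1})]$. The sums telescope to
\begin{equation}\label{eq:telescope}
\frac{(1+\theta)^2}\theta T_K(\theta)=\sum_{i=1}^K\E\big[(\tau'(\xi_i)-1)\tau(\xi_{i-1})\big]+\E[\tau'(\xi_{K+1})]-b_1 .
\end{equation}
Put $c=\theta/(1+\theta)$. Then $\tau'(y)-1=c/(e^y-c)$ and $b_1=\int_0^\infty(e^y-c)^{-1}dy$. Also $\int_0^ye^\xi\tau(\xi)\,d\xi=(e^y-c)\tau(y)-(e^y-1)$. Hence the sum in~\eqref{eq:telescope}, extended to all $i\ge1$, equals
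\[
\int_0^\infty\frac{ce^{-y}}{e^y-c}\int_0^ye^\xi\tau(\xi)\,d\xi\,dy=cb_1-c\int_0^\infty\frac{1-e^{-y}}{e^y-c}\,dy=\int_0^\infty\frac{ce^{-y}}{e^y-c}\,dy=b_1-1 .
\]
It follows that
\[
T_K(\theta)=\frac\theta{(1+\theta)^2}\Big(\E[\tau'(\xi_{K+1})-1]-\sum_{i>K}\E\big[(\tau'(\xi_i)-1)\tau(\xi_{i-1})\big]\Big).
\]
Both sides are analytic for $\operatorname{Re}\theta>0$ and continuous up to the boundary, so the identity holds for $\operatorname{Re}\theta\ge0$. There $|\tau'(\xi)-1|\le|\theta|e^{-\xi}$ and $|\tau(\xi)|\le\xi+|\theta|$. This gives the stated bound on $T_K$.

\subsection{Two trees}

We have $D_{K+1}-D_K=\sum_{|u|=K}e^{-t_u}\chi_u$, where $\chi_u$ is the sum of $e^{t_u}Z_f(t_f-t_u-1)$ over the children $f$ of $u$. Given the birth times in generation $K$, the $\chi_u$ are i.i.d.\ and centred, with finite variance. Since $\E\sum_{|u|=K}e^{-2t_u}=2^{-K}$, there is a variable $D_\infty$ with $\|D_K-D_\infty\|_2=\bigO(2^{-K/2})$. By~\eqref{eq:time}, $\E[D_\infty e^{-\theta Z}]=(1+\theta)^{-2}\log(1+\theta)$. Inverting this Laplace transform gives
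\[
\E[D_\infty\mid Z]=Z(1-L),\qquad\text{where }L=\gamma+\log Z .
\]

Next, sum the first identity of~\eqref{eq:mecke} over all generations $i\ge1$. For any function $h\ge0$,
\[
\E\sum_fh(Z_f)e^{-\theta(Z-Z_f)}=\int_0^\infty\frac{e^t+\theta}{(1+\theta)^2}\,\E[h(e^{-t}Z)]\,dt=\int_0^\infty h(z)e^{-z}\Big(\frac1{(1+\theta)z}+\frac1{(1+\theta)^2z^2}\Big)dz .
\]
So the points $(Z_f,Z-Z_f)$ have intensity $(z+r)z^{-2}e^{-z-r}\,dz\,dr$. Equivalently, the points $(Z,Z_f/Z)$ have intensity $e^{-z}dz\cdot y^{-2}dy$ on $(0,\infty)\times(0,1)$. The product of two such ratios, one from each tree, has intensity $y^{-2}\log(1/y)\,dy$.

By Taylor's formula and $\E\sum_{|f|=i}Z_f^2=2^{1-i}$, including all generations changes the sum in $U_K(g)$ by $\bigO(2^{-K})$. Thus $U_K(g)=U(g)+\bigO(2^{-K/2})$, where
\[
U(g)=-\E\big[\Lambda g'(\Lambda)(1-L)(1-L')\big]+\int_0^1\E\big[g((1-y)\Lambda)-g(\Lambda)+y\Lambda g'(\Lambda)\big]\frac{\log(1/y)}{y^2}\,dy .
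\]

It remains to show that $U(g)=\E[\psi(Z)g(\Lambda)]$. We first take $g(y)=y^k$, for complex $k$ with $\operatorname{Re}k\ge0$. Put
\[
H_1=\gamma+(\log\Gamma)'(k+1),\qquad H_2=\pi^2/6-(\log\Gamma)''(k+1).
\]
For integer $k$ these are $\sum_{i\le k}i^{-1}$ and $\sum_{i\le k}i^{-2}$. We have $\E[Z^kL]=\Gamma(k+1)H_1$ and $\E[Z^kL^2]=\Gamma(k+1)(H_1^2-H_2+\pi^2/6)$. For $F=L-L^2/2+\pi^2/12$, integration by parts gives $\E[Z^k(Z-1)F]=\E[Z^k(kF+1-L)]$. Hence
\begin{equation}\label{eq:psi}
\E[Z^k\psi(Z)]=\Gamma(k+1)\Big((k-1)H_1-\frac k2(H_1^2-H_2)\Big).
\end{equation}
On the other hand, the beta integral gives, for $t>1$ and then for $t>-1$ by analytic continuation,
\[
\int_0^1\big((1-y)^k-1+ky\big)y^{t-2}\,dy=-\frac{k+t}{t(1-t)}\cdot\frac{\Gamma(1+t)\Gamma(k+1)}{\Gamma(k+1+t)}+\frac1{1-t}+\frac kt .
\]
The ratio of Gamma functions is $1-H_1t+\frac12(H_1^2+H_2)t^2+\bigO(t^3)$. Comparing the coefficients of $t$,
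\[
\int_0^1\big((1-y)^k-1+ky\big)\frac{\log(1/y)}{y^2}\,dy=k\Big(\frac{H_1^2+H_2}2-H_1+1\Big)-H_1 .
\]
To obtain $U(y^k)$, we subtract $k(1-H_1)^2$ and multiply by $\Gamma(k+1)^2$. By~\eqref{eq:psi}, the result is $\E[\psi(Z)\Lambda^k]$.

Finally, for $\theta>0$ we use the Mellin representation
\[
e^{-\theta y}=1-\theta y+\frac1{2\pi i}\int_{\operatorname{Re}k=3/2}\Gamma(-k)(\theta y)^k\,dk .
\]
On this line $\Gamma(-k)$ decays exponentially and $|(1-y)^k-1+ky|=\bigO(|k|^2y^2)$ for $y\in[0,1]$. So Fubini's theorem gives $U(g)=\E[\psi(Z)g(\Lambda)]$ for $g(y)=e^{wy}$ with $w<0$. By analyticity and continuity, this extends to $\operatorname{Re}w\le0$. \qed

\end{document}
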